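\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Symmetries under which PPT implies separability]{A classification of connected group symmetries under which PPT implies separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park, Jung, Park and Youn showed that, for representations $\pi_A,\pi_B$ of a compact group with $\pi_A$ irreducible, separability of all invariant PPT states is equivalent to decomposability of all extremal unital positive covariant maps. We remove the irreducibility assumption and determine exactly when these conditions hold in two settings. The first is $\pi_A=\pi_B$, for an arbitrary representation of an arbitrary connected compact group. Up to phases, the irreducible solutions are the full unitary groups and the connected unitary structure groups of the simple complex Jordan algebras, including $E_6$ acting on $\C^{27}$. The reducible solutions have two summands, and we list them all. The second setting is the defining representation of $U(d)$ paired with an arbitrary representation, where the answer is a simple condition on highest weights. It is satisfied by every irreducible representation.
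\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information theory, and the simplest general test for it is the positive partial transpose (PPT) criterion \cite{Pe96}. The test is exact for $2\ot2$ and $2\ot3$ systems \cite{HHH96}, but larger systems carry entangled PPT states \cite{Ho97}.

Symmetry can make the test exact again. Let $\pi_A,\pi_B$ be finite-dimensional unitary representations of a compact group, and consider the states commuting with $\overline{\pi_A}\ot\pi_B$. PPT implies separability for the defining representations of the unitary groups \cite{We89,HH99} and the orthogonal groups \cite{VW01}. It does not for the symplectic groups in dimension at least four \cite{Br06,Ha06,Pa26}, or for the diagonal unitary groups in dimension at least three (see \cite{SN21}). For $SU(2)$ the answer depends on the spins \cite{Sc03,Br05,AS07}.

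Park, Jung, Park and Youn \cite{PJPY23} gave a common framework for such questions. Assuming that $\pi_A$ is irreducible, they proved the equivalence of the following properties.
\begin{itemize}
\item PPT=SEP: every $(\overline{\pi_A}\ot\pi_B)$-invariant PPT state is separable.
\item PPT=EB: every $(\pi_A,\pi_B)$-covariant PPT channel is entanglement-breaking.
\item POS=DEC: every extremal unital positive $(\pi_B,\pi_A)$-covariant map is decomposable.
\end{itemize}
By computing the extremal maps, they verified these properties for the signed permutation groups and for the pair $(\overline U,\overline U\ot U)$. Later work extended the duality to Schmidt numbers \cite{PY24} and treated further individual groups \cite{Pr25,Pa26}. The equivalence does not say which symmetries have the three properties, and that is the subject of this paper.

In Section \ref{sec:frame} we show that the equivalence needs no irreducibility, and we derive obstructions to PPT=SEP that involve only representation theory.

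Our main result, Theorem \ref{thm:main} in Section \ref{sec:conn}, lists all representations $\pi_A=\pi_B$ of all connected compact groups for which the three properties hold. Up to phases, the irreducible ones are
\begin{center}
\begin{tabular}{llll}
(B0)& $SU(n)$ & on $\C^n$, & $n\ge1$,\\
(B1)& $SO(n)$ & on $\C^n$, & $n\ge3$,\\
(B2)& $SU(n)$ & on $S^2\C^n$, & $n\ge3$,\\
(B3)& $SU(n)\times SU(n)$ & on $\C^n\ot\C^n$, & $n\ge3$,\\
(B4)& $SU(2n)$ & on $\Lambda^2\C^{2n}$, & $n\ge3$,\\
(B5)& $E_6$ & on $\C^{27}$.&
\end{tabular}
\end{center}
The spaces in (B1)--(B5) are the simple complex Jordan algebras of rank at least two. Every reducible solution is a sum of two representations from this list, and we determine which sums occur.

In Section \ref{sec:unitary} we pair the defining representation of $U(d)$ with an arbitrary representation $\pi_B$, and again obtain a complete answer (Theorem \ref{thm:unitary}). PPT=SEP holds for every irreducible $\pi_B$. On the other hand, the example $\overline U\ot U$ of \cite{PJPY23} is essentially the only solution in which an invariant state can have coherence between inequivalent summands of $\pi_B$.

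We do not classify arbitrary pairs $\pi_A\neq\pi_B$. Disconnected groups are covered only when the identity component acts irreducibly, so the problem for finite groups remains open.

\section{Preliminaries}

\subsection{Invariance and twirling}
All Hilbert spaces are finite-dimensional. We write $X^\Gamma$ for the partial transpose on the first factor, and call $X$ PPT if $X\ge0$ and $X^\Gamma\ge0$. The map $\Gamma$ exchanges the $(\pi_A\ot\pi_B)$-invariant and the $(\overline{\pi_A}\ot\pi_B)$-invariant operators, and it preserves separability and the PPT property. Hence PPT=SEP can be tested in either class. It passes to subrepresentations of $\pi_A$ and $\pi_B$, and from a subgroup to the whole group.

A map $\Le$ is $(\pi_A,\pi_B)$-covariant if it intertwines conjugation by $\pi_A(x)$ with conjugation by $\pi_B(x)$ for all $x$. It is decomposable if it is the sum of a completely positive map and a completely copositive map.

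For a vector $\xi$ in a representation $\pi$ of $G$, put
\[
[\xi]=\int_G\pi(x)|\xi\ra\la\xi|\pi(x)^*\,dx .
\]
The range of $[\xi]$ is the invariant subspace generated by $\xi$. The invariant separable operators are the finite sums of operators $[\psi\ot\phi]$. We denote by $F$ the flip on $V\ot V$, and by $S^2V$ and $\Lambda^2V$ its eigenspaces. A \emph{simple bivector} is a nonzero element $\psi\wedge\phi$ of $\Lambda^2V$.

\subsection{Results from Lie theory}
Let $\g\subset\mathfrak{gl}(V)$ be a complex semisimple Lie algebra acting irreducibly, with Chevalley generators $e_\alpha,f_\alpha$. Let $\lambda$ be the highest weight, and let $v$ and $v_-$ be unit vectors of highest and lowest weight. A simple root $\alpha$ is \emph{marked} if $\la\lambda,\alpha^\vee\ra>0$. The vector $v_-\ot v$ generates $V\ot V$: the raising operators produce $V\ot v$, and the lowering operators then produce everything.

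We use Borel's fixed point theorem in the form that every nonempty invariant closed subvariety of the projective space of a $\g$-module contains a point fixed by the Borel subgroup. We also use the following classical theorem; see \cite[Theorem 1.1 and Section 3.1]{FH12}.

\begin{theorem}[Cartan, Kobayashi--Nagano]\label{thm:ckn}
Put $\widehat\g=\g\oplus\C I$. Suppose that there is a nonzero symmetric bilinear map $B:V\times V\to V$ with $B(x,\cdot)\in\widehat\g$ for all $x$. Then $\g$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, or $\widehat\g$ is the isotropy algebra of an irreducible compact Hermitian symmetric space. Explicitly, $(\g,V)$ corresponds to one of {\rm(B0)--(B5)} or is one of the following:
\begin{enumerate}
\item[(i)] $\mathfrak{sp}_{2n}$ on $\C^{2n}$, with $n\ge2$;
\item[(ii)] $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$ on $\C^m\ot\C^n$, with $2\le m<n$;
\item[(iii)] $\mathfrak{sl}_n$ on $\Lambda^2\C^n$, with $n\ge5$ odd;
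\item[(iv)] $\mathfrak{so}_{10}$ on a half-spin module.
\end{enumerate}
\end{theorem}

In (B1)--(B5) and (ii)--(iv), the difference of the highest and lowest weights is neither zero nor a root. In these cases, therefore,
\begin{equation}\label{eq:low}
\la v_-,\g v\ra=0 .
\end{equation}

\section{A framework without irreducibility}\label{sec:frame}

The first result follows from the duality in \cite{PJPY23} by the standard device of local filtering.

\begin{theorem}\label{thm:equiv}
For arbitrary unitary representations $\pi_A,\pi_B$ of a compact group, the properties PPT=SEP, PPT=EB and POS=DEC are equivalent.
\end{theorem}

\begin{proof}
Choi matrices of covariant maps are exactly the invariant operators, so PPT=SEP implies PPT=EB. Conversely, let $\rho$ be an invariant PPT state and $\eps>0$. The first marginal $\sigma$ of $\rho+\eps I$ is invertible and commutes with $\overline{\pi_A}$. Conjugating $\rho+\eps I$ by $\sigma^{-1/2}\ot I$ gives the unnormalized Choi matrix of a covariant PPT channel. If PPT=EB holds, then $\rho+\eps I$ is separable for all $\eps>0$, and so is $\rho$.

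By \cite[Corollary 3.4]{PJPY23}, which assumes no irreducibility, PPT=SEP holds if and only if all positive $(\pi_B,\pi_A)$-covariant maps are decomposable. It remains to deduce the latter from POS=DEC. The unital positive covariant maps form a compact convex set, so POS=DEC makes them all decomposable. For any positive covariant $\Le$, put $\Le_\eps=\Le+\eps\Tr(\cdot)I$. Then $S=\Le_\eps(I)$ is invertible and commutes with $\pi_A$, so $S^{-1/2}\Le_\eps(\cdot)S^{-1/2}$ is unital, positive and covariant. Hence $\Le_\eps$ is decomposable, and so is its limit $\Le$.
\end{proof}

From now on we work with states. Our obstructions come from the range criterion of \cite{Ho97}.

\begin{lemma}\label{lem:range}
Suppose that PPT=SEP holds. Let $X_0,Y\ge0$ be invariant, with $X_0^\Gamma$ positive definite. For small $\eps>0$, the operator $X_0+\eps Y$ is a sum of operators $|\xi\ra\la\xi|$, where each $\xi$ is a product vector in $\ran X_0+\ran Y$. In particular, every invariant subspace containing $\ran X_0$ is spanned by product vectors.
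\end{lemma}

\begin{proof}
For small $\eps$ the operator is PPT, hence separable. The vectors in a separable decomposition span its range, which is $\ran X_0+\ran Y$. For the last assertion, let $Y$ be the projection onto the given subspace.
\end{proof}

Part (1) of the next lemma adapts the use of the antisymmetric subspace in \cite{SP18}.

\begin{lemma}\label{lem:wedge}
Suppose that PPT=SEP holds for $\pi_A=\pi_B$ acting on $V$.
\begin{enumerate}
\item Every nonzero invariant subspace of $\Lambda^2V$ contains a simple bivector.
\item If $V_1\subset V$ is invariant, then $\Lambda^2V_1$ and $S^2V\ominus S^2V_1$ have no common irreducible constituent.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $X_0=I+F$. Its range is $S^2V$, and $X_0^\Gamma\ge I$.

(1) If $0\ne K\subset\Lambda^2V$ is invariant, then $S^2V\oplus K$ is spanned by product vectors. One of them has a nonzero antisymmetric part, which is a simple bivector in $K$.

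(2) Suppose that $0\ne K\subset\Lambda^2V_1$ is invariant and that $J:K\to S^2V\ominus S^2V_1$ is an isometric intertwiner. Let $Y$ be the projection onto $\{k+Jk:k\in K\}$. A product vector in $S^2V\oplus K$ is symmetric or lies in $V_1\ot V_1$, so it is orthogonal to $K$ or to $JK$. By Lemma \ref{lem:range}, the block of $X_0+\eps Y$ between $K$ and $JK$ vanishes. But this block is zero for $X_0$ and nonzero for $Y$.
\end{proof}

\section{The problem PPT=SEP for connected groups}\label{sec:conn}

In this section $\pi_A=\pi_B$ acts on $V\ne0$. The problem is unchanged if we replace the group by its image and adjoin the group $\T$ of scalar unitaries. Thus $G$ denotes a closed group with $\T\subset G\subset U(V)$. Let $G'$ be the commutator subgroup of its identity component, and let $\g$ be the complexified Lie algebra of $G'$. We call $G$ \emph{basic} if $G=\T\cdot G'$ and $G'$ is, up to unitary equivalence, the image of one of the representations (B0)--(B5).

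\begin{theorem}\label{thm:main}
Let $G$ be connected. Then PPT=SEP holds if and only if we are in one of the following cases.
\begin{enumerate}
\item $G$ is basic.
\item $V=V_1\oplus V_2$ and $G=G_1\times G_2$, where each $G_i\subset U(V_i)$ is basic.
\item $V=V_1\oplus V_2$ and $G=\T\cdot(G_1'\times G_2')$, where each $G_i\subset U(V_i)$ is basic and, up to exchanging the indices,
\begin{enumerate}
\item $V_1$ is not self-dual as a $G_1'$-module, or
\item $\dim V_2=1$ and $G_1'=SO(n)$ acts on $V_1=\C^n$, with $n=1$ or $n\ge4$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The groups in (B0) and (B1) were settled in \cite{We89,VW01}, except for $SO(4)$, for which see \cite{Pr25}. The symmetry (B3) is also studied in \cite{VW01}. For $S(U(p)\times U(q))$, Prudhoe \cite{Pr25} proved that a composition of two covariant PPT channels is entanglement-breaking. Although that statement is described there as nontrivial, case (2) shows that a single such channel is already entanglement-breaking. The list obtained in Steps 1--3 below is closely related to Dynkin's list of representations with irreducible exterior square \cite{Dy52}.
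\end{remark}

\subsection{Irreducible representations}
The necessity of the list does not require $G$ to be connected.

\begin{proposition}\label{prop:nec}
If PPT=SEP holds for $G$ and the identity component of $G$ acts irreducibly, then the identity component is basic.
\end{proposition}

\begin{proof}
We may assume that $\dim V\ge2$.

[{\bf Step 1}] For a marked root $\alpha$, the highest weight vector $v\wedge f_\alpha v$ generates an irreducible $\g$-module $N_\alpha$ of highest weight $2\lambda-\alpha$. We claim that
\begin{equation}\label{eq:wedge}
\Lambda^2V=\bigoplus_{\alpha\text{ marked}}N_\alpha .
\end{equation}
A Borel-stable plane in $V$ is spanned by $v$ and a second weight vector, which some $e_\alpha$ sends to a nonzero multiple of $v$. Thus it is spanned by $v$ and $f_\alpha v$ for a marked $\alpha$. By Borel's theorem, every $\g$-submodule containing a simple bivector contains some $N_\alpha$. The right side of \eqref{eq:wedge} is therefore the sum of all irreducible $\g$-submodules containing a simple bivector. So it is $G$-invariant, and its orthogonal complement contains no simple bivector. Lemma \ref{lem:wedge}(1) proves the claim.

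[{\bf Step 2}] Each simple ideal of $\g$ has a marked root, and we show that it has only one. Otherwise there is a path $\alpha_1,\dots,\alpha_r$ in the Dynkin diagram, with $r\ge2$, whose marked nodes are exactly its endpoints. Put $\beta=\alpha_1+\dots+\alpha_r$ and, with $f_j=f_{\alpha_j}$,
\[
w_k=(f_{k-1}\cdots f_1)(f_{k+1}\cdots f_r)v,\qquad u_k=f_kw_k\qquad(1\le k\le r).
\]
The vectors $w_k$ are nonzero by $\mathfrak{sl}_2$-theory. A monomial in distinct $f_j$ kills $v$ if some $f_j$ with $1<j<r$ acts when neither of its neighbours has yet acted. Hence the $u_k$ span the weight space of weight $\lambda-\beta$.

Put $p_j=-\la\alpha_{j-1},\alpha_j^\vee\ra$ and $q_j=-\la\alpha_{j+1},\alpha_j^\vee\ra$, except that $p_1=\la\lambda,\alpha_1^\vee\ra$ and $q_r=\la\lambda,\alpha_r^\vee\ra$. These numbers are positive. The commutation relations give $e_ju_k=0$ for $|j-k|>1$, and
\[
e_ju_{j-1}=q_jw_j,\qquad e_ju_j=(p_j+q_j)w_j,\qquad e_ju_{j+1}=p_jw_j .
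\]
If $\sum_k(-1)^kx_ku_k=0$, it follows that $q_j(x_j-x_{j-1})=p_j(x_{j+1}-x_j)$, where $x_0=x_{r+1}=0$. The increments $x_{j+1}-x_j$ are positive multiples of one another and sum to zero, so they all vanish. Thus $\lambda-\beta$ has multiplicity $r$. The same count is trivially valid for a path consisting of one marked node.

In $\Lambda^2V$, the vectors $v\wedge u_k$ for $1\le k\le r$ and $(f_k\cdots f_1v)\wedge(f_{k+1}\cdots f_rv)$ for $1\le k<r$ are $2r-1$ independent vectors of weight $2\lambda-\beta$. On the right of \eqref{eq:wedge}, this weight occurs only in $N_{\alpha_1}$ and $N_{\alpha_r}$. Our count, applied to these modules and the paths $\alpha_2,\dots,\alpha_r$ and $\alpha_1,\dots,\alpha_{r-1}$, gives multiplicity $r-1$ in each. Since $2r-2<2r-1$, this is a contradiction.

[{\bf Step 3}] By Step 2, we can scale the invariant form on each simple ideal so that $(\lambda,\alpha)=1$ for every marked $\alpha$. Let $\Omega=\sum_aX_a\ot X^a$, for dual bases of $\g$. By the formula for Casimir eigenvalues, $\Omega$ acts on $v\ot v$ by $(\lambda,\lambda)$ and on $N_\alpha$ by $(\lambda,\lambda)-2(\lambda,\alpha)$. Hence
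\[
R=\Omega-\big((\lambda,\lambda)-2\big)I\in\widehat\g\ot\widehat\g
\]
vanishes on $\Lambda^2V$, and $R(v\ot v)=2v\ot v$. So $B(x,y)=(\la v|\ot I)R(x\ot y)$ satisfies the hypothesis of Theorem \ref{thm:ckn}.

[{\bf Step 4}] It remains to exclude (i)--(iv). In case (i), $\Lambda^2V$ is reducible and there is only one marked root, contrary to \eqref{eq:wedge}.

In the other cases, $\psi\in\g\psi$ for every $\psi\in V$. Indeed, in (ii) and (iii) the vector $\psi$ lies in $\C^m\ot L$ or in $\Lambda^2L$ for some hyperplane $L\subset\C^n$, and $\mathfrak{sl}_n$ contains an element acting as the identity on $L$. In (iv), the group $\mathrm{Spin}_{10}(\C)$ has finitely many orbits on $V$ \cite{Ig70}. The stabilizer of a line therefore acts on that line through an infinite algebraic group, which gives the assertion.

Identify $\overline V\ot V$ with $\mathrm{End}(V)$ by $\overline\phi\ot\psi\mapsto|\psi\ra\la\phi|$, and put $X_0=[\overline{v_-}\ot v]$. Then $X_0^\Gamma=[v_-\ot v]$ is positive definite, and $\ran X_0\subset\g^\perp$ by \eqref{eq:low}. By Lemma \ref{lem:range}, $\g^\perp$ is spanned by operators $|\psi\ra\la\phi|$. Each of them satisfies $\phi\perp\g\psi$, so it has trace zero. This is impossible, since $I\in\g^\perp$.
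\end{proof}

We prove the converse in a stronger form, which will be needed for direct sums.

\begin{proposition}\label{prop:suf}
If $G$ is basic, every invariant PPT operator $X$ on $V\ot V$ is a finite sum of operators $[\psi\ot\phi]$ in which $\psi=\phi$ or $\psi\perp\phi$.
\end{proposition}

\begin{proof}
Put $p=\Tr X$ and $z=\Tr XF$. In type (B0) with $n\ge2$, these numbers determine $X$ and satisfy $0\le z\le p$, which gives the assertion. The case $n=1$ is trivial.

Next let $G'$ be the image of $SU(n)\times SU(n)$, where we allow $n=2$ in order to include $SO(4)$. Write $F=F'F''$ as the product of the two partial flips, and put $x=\Tr XF'$ and $y=\Tr XF''$. Then $(p,x,y,z)$ determines $X$. Pairing $X$ and $X^\Gamma$ with the minimal invariant projections shows that $X$ is PPT if and only if
\begin{equation}\label{eq:two}
\begin{gathered}
|x-y|\le p-z,\qquad |x+y|\le p+z,\\
x,y\ge z/n\ge0,\qquad p-(x+y)/n+z/n^2\ge0 .
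\end{gathered}
\end{equation}
Let $s=\min(x,y,z)\in[z/n,z]$. The point $(z,s,s,z)$ is a nonnegative combination of $(1,1,1,1)$ and $(1,\frac1n,\frac1n,1)$. These arise when $\psi=\phi$ is a product vector or a maximally entangled vector of $\C^n\ot\C^n$. By \eqref{eq:two}, $(x-s)+(y-s)\le p-z$. So the remainder is a nonnegative combination of $(1,1,0,0)$, $(1,0,1,0)$ and $(1,0,0,0)$, which arise from $\psi=|11\ra$ and $\phi=|12\ra,|21\ra,|22\ra$.

In all remaining cases, $V\ot V=V_{2\lambda}\oplus K\oplus\Lambda^2V$ is a sum of three inequivalent irreducible modules. Here $K$ is trivial in (B1), has partition $(2,2)$ in (B2) and $(1,1,1,1)$ in (B4), and is $\overline V$ in (B5). Thus the invariant Hermitian operators $\rho$ of trace one form a plane. On it consider the affine functions
\[
\ell_1=\Tr\rho P_{\Lambda^2V},\quad \ell_2=\Tr\rho^\Gamma P_\g,\quad \ell_3=\Tr\rho F,\quad \ell_4=\Tr\rho P_K,
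\]
where $P_L$ is the projection onto $L$ and $\g\subset\mathrm{End}(V)=\overline V\ot V$. All four are nonnegative on PPT states, and $\ell_2([\psi\ot\phi])=0$ exactly when $\phi\perp\g\psi$.

There is a unit vector $u$ with $u\perp\g u$. In (B1), take a real vector. In (B2), (B4) and (B5), take a vector fixed by $SO(n)$, by the compact symplectic group and by $F_4$, respectively; these subgroups fix no nonzero linear functional on $\g$. Let $\alpha$ be the marked root. Using \eqref{eq:low}, we find the following signs at four normalized twirls:
\[
\begin{array}{c|cccc}
&v\ot v&u\ot u&v\ot v_-&v\ot f_\alpha v\\\hline
\ell_1&0&0&+&+\\
\ell_2&+&0&0&+\\
\ell_3&+&+&0&0
\end{array}
\]
These points are therefore the consecutive vertices of a convex quadrilateral, three of whose sides lie on the lines $\ell_1=0$, $\ell_2=0$ and $\ell_3=0$. The symmetric part of $v\ot f_\alpha v$ is $\frac12f_\alpha(v\ot v)\in V_{2\lambda}$, so the fourth side lies on the line $\ell_4=0$. Hence the quadrilateral equals $\{\ell_1,\dots,\ell_4\ge0\}$ and contains every invariant PPT state.
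\end{proof}

\begin{corollary}
If the identity component of $G$ acts irreducibly, then PPT=SEP holds for $G$ if and only if that component is basic.
\end{corollary}

We record the orthogonal case for later use. Put $\omega=\sum_i|ii\ra$ and $w=\la\omega,X\omega\ra$. For $O(n)$ with $n\ge3$, and for $SO(n)$ with $n\ge5$, an invariant Hermitian operator is determined by $(p,z,w)$. Its traces on the three irreducible summands are
\begin{equation}\label{eq:weights}
w/n,\qquad (p-z)/2,\qquad (p+z)/2-w/n,
\end{equation}
and $\Gamma$ exchanges $z$ and $w$. Set $\delta=0$ in these cases. For $SO(4)$ we have $w=p-x-y+z$, and there is a fourth parameter $\delta=x-y$, which vanishes on every $[\psi\ot\psi]$. By \eqref{eq:two} and \eqref{eq:weights}, in all these cases
\begin{equation}\label{eq:orth}
X\text{ is PPT}\iff z,w\ge0\ \text{ and }\ |\delta|+\max(z,w)\le p .
\end{equation}

\subsection{Reducible representations}
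Let $V=\bigoplus_iV_i$ be an orthogonal decomposition into nonzero invariant subspaces, with projections $P_i$ and dimensions $d_i$. For an invariant operator $X$ on $V\ot V$, let $X_i$ be its compression to $V_i\ot V_i$, and put
\[
p_{ij}=\Tr X(P_i\ot P_j),\qquad z_{ij}=\Tr XF(P_i\ot P_j).
\]
For $X=[\psi\ot\phi]$, with $\psi_i=P_i\psi$ and $\phi_i=P_i\phi$, we have
\[
p_{ij}=\|\psi_i\|^2\|\phi_j\|^2,\qquad z_{ij}=\la\phi_i,\psi_i\ra\la\psi_j,\phi_j\ra .
\]
Choose an orthonormal basis adapted to the decomposition, and let $\omega_i=\sum|aa\ra$, summed over the basis of $V_i$. Then $(F(P_i\ot P_j))^\Gamma=|\omega_i\ra\la\omega_j|$. If $X$ is PPT, the Cauchy--Schwarz inequality for $X$ and for $X^\Gamma$ gives
\begin{equation}\label{eq:cs}
|z_{12}|^2\le p_{12}p_{21},\qquad |z_{12}|^2\le z_{11}z_{22}.
\end{equation}

\begin{lemma}\label{lem:split}
Suppose that $G$ is connected, $V$ is reducible and PPT=SEP holds. Then $V=V_1\oplus V_2$, and $G$ is $G_1\times G_2$ or $\T\cdot(G_1'\times G_2')$ with $G_i\subset U(V_i)$ basic.
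\end{lemma}

\begin{proof}
Suppose first that $V=V_1\oplus V_2\oplus V_3$. With indices modulo $3$, put $a_{i,i+1}=2$, $a_{i+1,i}=\frac12$ and
\[
X=\sum_i\frac{(I+F)(P_i\ot P_i)}{d_i(d_i+1)}+\sum_{i\ne j}\frac{(a_{ij}I+F)(P_i\ot P_j)}{d_id_j}.
\]
Then $X\ge0$ because $a_{ij}a_{ji}=1$. With $\eta=\sum_i\omega_i/d_i$,
\[
X^\Gamma=|\eta\ra\la\eta|+\sum_i\frac{P_i\ot P_i-|\omega_i\ra\la\omega_i|/d_i}{d_i(d_i+1)}+\sum_{i\ne j}\frac{a_{ij}P_i\ot P_j}{d_id_j}\ge0 .
\]
The Choi--Lam inequality \cite{CL77} states that $\sum_i(x_i^2+x_{i+1}^2)y_i^2\ge\sum_{i\ne j}x_iy_ix_jy_j$ for $x,y\in\mathbb R^3$. Taking $x_i=\|\psi_i\|$ and $y_i=\|\phi_i\|$, we see that separable operators satisfy $\sum_i(p_{ii}+p_{i+1,i})\ge\sum_{i\ne j}z_{ij}$. For $X$ the two sides are $\frac92$ and $6$, so $X$ is entangled.

Hence $V=V_1\oplus V_2$ with irreducible summands. The restrictions $G_i$ of $G$ to $V_i$ are basic by Proposition \ref{prop:nec}. The embedding $a\ot b\mapsto a\wedge b$ of $V_1\ot V_2$ into $\Lambda^2V$ doubles ranks. By Lemma \ref{lem:wedge}(1), every irreducible submodule of $V_1\ot V_2$ thus contains a nonzero product vector. By Borel's theorem it contains the product of the highest weight vectors. So $V_1\ot V_2$ is irreducible.

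It follows that no simple ideal of $\g$ acts nontrivially on both summands, since its element $\sum_aX_a\ot X^a$ would be a nonscalar intertwiner of $V_1\ot V_2$. Thus $G'=G_1'\times G_2'$. The identity component of the centre of $G$ acts by scalars on each $V_i$, so it is $\T$ or $\T\times\T$.
\end{proof}

\begin{lemma}\label{lem:prod}
If $G_1$ and $G_2$ are basic, then PPT=SEP holds for $G_1\times G_2$.
\end{lemma}

\begin{proof}
The modules $V_1\ot V_1$, $V_2\ot V_2$ and $V_1\ot V_2$ are pairwise without common constituents, and the last is irreducible. So an invariant PPT operator $X$ is determined by $X_1,X_2,p_{12},p_{21},z_{12}$. If $z_{12}=0$, it is the sum of $X_1$, $X_2$ and nonnegative multiples of $P_1\ot P_2$ and $P_2\ot P_1$, and is separable.

Let $z_{12}\ne0$. By Proposition \ref{prop:suf}, there are finitely supported random unit vectors $\xi_i\in V_i$ such that $X_i-z_{ii}\,\mathbb E[\xi_i\ot\xi_i]$ is separable. Put $c=\overline{z_{12}}/\sqrt{z_{11}p_{12}}$ and
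\[
Y=\mathbb E\big[(\xi_1+c\,\xi_2)\ot(\sqrt{z_{11}}\,\xi_1+\sqrt{p_{12}}\,\xi_2)\big].
\]
The separable operator $Y$ has the same $p_{12}$ and $z_{12}$ as $X$. Its parameter $p_{21}$ equals $|z_{12}|^2/p_{12}$, and
\[
Y_1=z_{11}\,\mathbb E[\xi_1\ot\xi_1],\qquad Y_2=\frac{|z_{12}|^2}{z_{11}}\,\mathbb E[\xi_2\ot\xi_2].
\]
By \eqref{eq:cs}, $X-Y$ is a sum of four separable blocks as in the first case.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By the preceding results, it remains to treat $G=\T\cdot(G_1'\times G_2')$ with $G_1,G_2$ basic. The self-dual modules in (B0)--(B5) are the one-dimensional module, $\C^2$ for $SU(2)$, and $\C^n$ for $SO(n)$.

\textbf{[Case 1]} \emph{$V_1$ is not self-dual.} By inspection of the list, $G_1'$ contains a scalar $\zeta\ne1$. It acts on $V_1\ot V_1$, $V_1\ot V_2$ and $V_2\ot V_2$ by $\zeta^2$, $\zeta$ and $1$, so the middle module shares no constituent with the other two. Those two share none either, since $V_1\ot V_1$ has no nonzero $G_1'$-fixed vector. Thus $G$ and $G_1\times G_2$ have the same invariant operators, and PPT=SEP holds.

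From now on both summands are self-dual.

\textbf{[Case 2]} \emph{$G_1'=SU(2)$, or $G_1'=SO(3)$ and $d_2=1$.} If $G_1'=G_2'=SU(2)$, the sum of the two invariant bivectors has rank four and spans an invariant line. If only $G_1'$ is $SU(2)$, the trivial module $\Lambda^2V_1$ occurs in $S^2V_2$. If $G_1'=SO(3)$ and $d_2=1$, then $\Lambda^2V_1\cong V_1\ot V_2$. In each situation PPT=SEP fails by Lemma \ref{lem:wedge}.

In the remaining cases we choose bases in which $G'$ is real, and put $w_{ij}=\la\omega_i,X\omega_j\ra$. Now $\Gamma$ preserves invariance, fixes the $p_{ij}$, and exchanges $z_{ij}$ with $w_{ji}$.

\textbf{[Case 3]} \emph{$G_i'=SO(d_i)$ with $d_1,d_2\ge3$.} Under $O(d_1)\times O(d_2)$, the space $V\ot V$ contains the trivial module and $V_1\ot V_2$ twice each, and four other modules once. So the real matrix $(p_{ij})$ and the Hermitian matrices $(z_{ij})$, $(w_{ij})$ are free coordinates on the invariant Hermitian operators for this group. Define $X$ by
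\[
(p_{ij})=\begin{pmatrix}4&2\\2&4\end{pmatrix},\qquad
(z_{ij})=\begin{pmatrix}4&2\\2&1\end{pmatrix},\qquad
(w_{ij})=\begin{pmatrix}1&2\\2&4\end{pmatrix}.
\]
The two blocks of multiplicity two are positive semidefinite because $(w_{ij})\ge0$ and $|z_{12}|^2\le p_{12}p_{21}$. The other blocks are nonnegative by \eqref{eq:weights}. The same holds for $X^\Gamma$, so $X$ is PPT.

The six quantities
\begin{gather*}
p_{11}-z_{11},\qquad z_{11}+4z_{22}-4\operatorname{Re}z_{12},\qquad p_{12}+p_{21}-2\operatorname{Re}z_{12},\\
p_{22}-w_{22},\qquad 4w_{11}+w_{22}-4\operatorname{Re}w_{12},\qquad p_{12}+p_{21}-2\operatorname{Re}w_{12}
\end{gather*}
vanish at $X$ and are nonnegative on product vectors. They would therefore vanish on each vector $\psi\ot\phi$ of a separable decomposition. Put $a_i=\|\psi_i\|\|\phi_i\|$. The first row gives $|\la\psi_1,\phi_1\ra|=a_1$, then $|\la\psi_2,\phi_2\ra|=a_1/2$, and then $a_1^2/2\ge a_1a_2$. In particular $a_1\le2a_2$. The second row, with $\la\omega_i,\psi\ot\phi\ra$ in place of $\la\psi_i,\phi_i\ra$, gives $a_2^2/2\ge a_1a_2$. If $a_1>0$, we obtain $a_2>0$ and $a_1\ge2a_2\ge4a_1$, which is absurd. So $a_1=0$ for every vector, contrary to $p_{11}=4$. Hence PPT=SEP fails.

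\textbf{[Case 4]} \emph{$d_2=1$ and $G_1'=SO(n)$ with $n=1$ or $n\ge4$.} For $n=1$ we have two qubits, and \cite{HHH96} applies. For $n\ge4$, the module $V_1\ot V_1$ contains no copy of $V_1$ and one trivial summand. So an invariant PPT operator $X$ is determined by $X_1$, $p_{12}$, $p_{21}$, $z_{12}$, $w_{12}$ and $p_{22}=z_{22}=w_{22}$. Passing to $X^\Gamma$ if necessary, assume that $|w_{12}|\le r:=|z_{12}|$. If $r=0$, then $X$ is a sum of separable blocks. Otherwise rescale so that $p_{22}=1$. Then $r^2\le z_{11}$ and $|w_{12}|^2\le m:=\min(w_{11},r^2)$.

Let $b$ be the basis vector of $V_2$, and choose a unit vector $\xi\in V_1$ with $|\xi^T\xi|=\sqrt m/r$. The operator
\[
\Big[\Big(\xi+\frac{\overline{z_{12}}}{r\sqrt{p_{12}}}\,b\Big)\ot\big(r\xi+\sqrt{p_{12}}\,b\big)\Big]
\]
has the same $p_{12},p_{22},z_{12}$ as $X$. Its parameter $p_{21}$ is $r^2/p_{12}$, and its first block has $(p,z,w,\delta)=(r^2,r^2,m,0)$. Its parameter $w_{12}$ has modulus $\sqrt m$, and multiplying $\xi$ by a phase rotates this parameter without changing the others. So an average $Y$ of two such operators also has the same $w_{12}$ as $X$.

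By \eqref{eq:cs}, $X-Y$ is the sum of a nonnegative multiple of $P_2\ot P_1$ and an operator on $V_1\ot V_1$ with parameters $(p_{11}-r^2,\,z_{11}-r^2,\,w_{11}-m,\,\delta)$, where $\delta$ is that of $X_1$. Since
\[
w_{11}-m+r^2=\max(w_{11},r^2)\le\max(w_{11},z_{11}),
\]
this operator inherits \eqref{eq:orth} from $X_1$. It is separable by Proposition \ref{prop:suf}, and hence so is $X$.
\end{proof}

\section{The problem PPT=SEP for the defining representation of $U(d)$}\label{sec:unitary}

Let $d\ge2$. The irreducible $U(d)$-modules $V_\lambda$ are indexed by integer sequences $\lambda_1\ge\dots\ge\lambda_d$. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $\mathbb Z^d$. We call $\lambda$ and $\lambda'$ \emph{adjacent} if $\lambda-\lambda'=\epsilon_i-\epsilon_l$ for some $i\ne l$.

\begin{theorem}\label{thm:unitary}
Let $\pi_A$ be the defining representation of $U(d)$ or its conjugate, and let $\pi_B$ be arbitrary. Then PPT=SEP holds if and only if both of the following conditions hold.
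\begin{enumerate}
\item Every $\lambda$ with at least three distinct entries occurs in $\pi_B$ at most once.
\item If two adjacent highest weights occur in $\pi_B$, they are $(m,\dots,m)$ and $(m+1,m,\dots,m,m-1)$ for some $m\in\mathbb Z$.
\end{enumerate}
In particular, PPT=SEP holds whenever $\pi_B$ is irreducible.
\end{theorem}

\begin{remark}
For $d=2$ and irreducible $\pi_B$, this is due to Schliemann \cite{Sc03}. For $\pi_B=U\ot U$, it recovers the result of Eggeling and Werner \cite{EW01} that PPT=SEP holds only when $d=2$. For $\pi_B=\overline U\ot U$, it recovers \cite[Theorem 5.6]{PJPY23}.
\end{remark}

Let $e=|d\ra$, and let $H=U(d-1)$ be its stabilizer. The group $U(d)$ is transitive on unit vectors, and averaging over $H$ removes the terms between different $H$-types. So the invariant separable operators on $\C^d\ot W$ are the finite sums of operators $[e\ot\phi]$ with $\phi$ in a single $H$-isotypic component of $W$.

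\subsection{One isotypic component}
The restriction of $V_\lambda$ to $H$ contains one copy of each type $\mu\prec\lambda$, meaning $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for $1\le j<d$, and no other types. Put
\[
x_i=\lambda_i-i,\qquad D_i=\prod_{h\ne i}(x_i-x_h),\qquad p_\mu(t)=\prod_{j=1}^{d-1}(t-\mu_j+j).
\]
Let $\Pi_i^+$ and $\Pi_i^-$ be the projections onto $V_{\lambda+\epsilon_i}\subset\C^d\ot V_\lambda$ and $V_{\lambda-\epsilon_i}\subset\overline{\C^d}\ot V_\lambda$, taken to be zero if the weight is not dominant. These summands exhaust the two tensor products. The classical formulas for the reduced Wigner coefficients of the defining representation \cite{Go81}, \cite[Chapter 18]{VK92} state that a unit vector $w\in V_\lambda$ of type $\mu$ satisfies
\begin{equation}\label{eq:wigner}
\|\Pi_i^+(e\ot w)\|^2=\frac{p_\mu(x_i+1)}{D_i},\qquad
\|\Pi_i^-(\overline e\ot w)\|^2=\frac{p_\mu(x_i)}{D_i}.
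\end{equation}

The $j$-th root of $p_\mu$ ranges over the integers in $[a_j,b_j]=[x_{j+1}+1,x_j]$, and these intervals are disjoint. Let $J=\{j:a_j<b_j\}$ and $k=|J|$. Then $\lambda$ has $k+1$ distinct entries, and $\C^d\ot V_\lambda$ has $k+1$ summands. The $p_\mu$ span the $(k+1)$-dimensional space $E_\lambda$ of polynomials of degree less than $d$ that vanish at $a_j$ for all $j\notin J$. Let $C_\lambda$ be the convex cone that they generate.

Let $M$ be a Hilbert space with trivial action. To an invariant operator $X$ on $\C^d\ot(V_\lambda\ot M)$ we attach the $B(M)$-valued polynomial $P$ of degree less than $d$ given by
\[
P(x_i+1)=D_i\Tr_{\C^d\ot V_\lambda}(X\Pi_i^+)\qquad(1\le i\le d).
\]

\begin{lemma}\label{lem:poly}
The map $X\mapsto P$ is a linear bijection onto $E_\lambda\ot B(M)$. The operator $X$ is separable if and only if $P=\sum_{\mu\prec\lambda}p_\mu\sigma_\mu$ with all $\sigma_\mu\ge0$. It is PPT if and only if
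\begin{equation}\label{eq:sign}
(-1)^{i-1}P(t)\ge0\qquad\text{for }t\in\{x_i,x_i+1\},\quad 1\le i\le d .
\end{equation}
\end{lemma}

\begin{proof}
If $\phi$ has type $\mu$, then by \eqref{eq:wigner} the polynomial of $[e\ot\phi]$ is $p_\mu\Tr_{V_\lambda}|\phi\ra\la\phi|$. Such polynomials span $E_\lambda\ot B(M)$, whose dimension equals that of the space of invariant operators. This proves the first two assertions. The second formula in \eqref{eq:wigner} now gives, by linearity, $P(x_i)=D_i\Tr_{\overline{\C^d}\ot V_\lambda}(X^\Gamma\Pi_i^-)$. These partial traces of $X$ and $X^\Gamma$ are positive multiples of their blocks, and $D_i$ has sign $(-1)^{i-1}$. This proves the last assertion.
\end{proof}

Part (2) below uses the familiar gap between the smallest and largest operator systems over a square (see \cite{FNT17}).

\begin{lemma}\label{lem:iso}
\leavevmode
\begin{enumerate}
\item Suppose that $k=1$, or that $k\ge1$ and $\dim M=1$. If \eqref{eq:sign} holds at the points $a_j,b_j$ for $j\in J$, then $X$ is separable.
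\item If $k\ge2$ and $\dim M\ge2$, there is an entangled invariant PPT operator.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $J=\{j\}$, write $P=p_\mu\sigma+p_{\mu'}\sigma'$, where $p_\mu$ and $p_{\mu'}$ have $j$-th roots $a_j$ and $b_j$. The two inequalities say that $\sigma,\sigma'\ge0$.

Now let $\dim M=1$. Since $C_\lambda$ is closed, we may add $\eps\sum_\mu p_\mu$ and assume that the $2k$ inequalities are strict. Then $P$ changes sign on $(a_j,b_j)$ for each $j\in J$. Hence $P=c\prod_{j=1}^{d-1}(t-y_j)$ with real $y_j\in[a_j,b_j]$. Each factor is a convex combination of $t-a_j$ and $t-b_j$, so the product lies in $C_\lambda$. The strict inequalities force $c>0$.

(2) Fix two indices $j,l\in J$, and let $t_1<t_2<t_3<t_4$ be the endpoints of their intervals. Consider polynomials $P=Q\prod_{h\ne j,l}(t-b_h)$ with $\deg Q\le2$. Let $N_r=\pm P(t_r)$, with the sign prescribed by \eqref{eq:sign}. Then $N_1,\dots,N_4$ are positive multiples of $Q(t_1),-Q(t_2),-Q(t_3),Q(t_4)$. The only constraint on them is that the third divided difference of $Q$ vanishes. This reads
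\[
c_1N_1+c_2N_2=c_3N_3+c_4N_4
\]
with constants $c_r>0$. Its nonnegative scalar solutions are generated by the four solutions supported on one index in $\{1,2\}$ and one in $\{3,4\}$. These correspond to polynomials $p_\mu$. Applying this to $\la m,Pm\ra$ for $m\in M$ shows that every solution in positive semidefinite matrices satisfies \eqref{eq:sign}.

Take $c_rN_r$ to be the projections onto $|0\ra$, $|1\ra$, $|0\ra+|1\ra$ and $|0\ra-|1\ra$, for orthonormal $|0\ra,|1\ra\in M$. The resulting operator is PPT. Suppose that $P=\sum p_\mu\sigma_\mu$ with $\sigma_\mu\ge0$. Each $p_\mu$ satisfies \eqref{eq:sign} and is nonzero at one of $t_1,t_2$ and at one of $t_3,t_4$. So the range of each $\sigma_\mu$ lies in two different lines. Thus $P=0$, a contradiction.
\end{proof}

\subsection{Adjacent components}
If $\lambda\ne\lambda'$ are not adjacent, then $\C^d\ot V_\lambda$ and $\C^d\ot V_{\lambda'}$ have no common constituent, and invariant operators have no block between them.

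Suppose now that $\lambda-\lambda'=\epsilon_i-\epsilon_l$ with $i<l$. Let $\kappa$ and $\nu$ be the coordinatewise maximum and minimum of $\lambda$ and $\lambda'$. The only common constituent is $V_\kappa$; after replacing $\C^d$ by $\overline{\C^d}$, it is $V_\nu$. Put
\[
s=x_i=x_i'+1,\qquad s'=x_l+1=x_l',
\]
where $x_h'=\lambda_h'-h$. An invariant Hermitian operator on $\C^d\ot(V_\lambda\oplus V_{\lambda'})$ is described by the polynomials $P,P'$ of its diagonal blocks and the coefficient $z\in\C$ of a fixed nonzero off-diagonal intertwiner. It is PPT if and only if its diagonal blocks are PPT and
\begin{equation}\label{eq:blocks}
\begin{pmatrix}|P(s')|&z\\\overline z&c_+|P'(s)|\end{pmatrix}\ge0,\qquad
\begin{pmatrix}|P(s)|&z\\\overline z&c_-|P'(s')|\end{pmatrix}\ge0 .
\end{equation}
Here $c_\pm>0$ are constants: the two matrices are the $V_\kappa$-block of $X$ and the $V_\nu$-block of $X^\Gamma$, up to fixed diagonal congruences. By \eqref{eq:sign}, their entries are linear on the PPT cone.

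The type $\mu^0=(\nu_1,\dots,\nu_{d-1})$ satisfies $\mu^0\prec\lambda$ and $\mu^0\prec\lambda'$. Write $p_0=p_{\mu^0}$. Its roots $\nu_j-j$ are larger than $s$ for $j<i$ and smaller for $j\ge i$, and similarly for $s'$ and $l$. So $p_0(s)p_0(s')\ne0$.

\begin{lemma}\label{lem:bad}
If $\lambda'$ is not constant, then PPT=SEP fails on $\C^d\ot(V_\lambda\oplus V_{\lambda'})$.
\end{lemma}

\begin{proof}
Put $\tau(P)=|P(s)/P(s')|$. Replacing the $i$-th entry of $\mu^0$ by $\lambda_i$ gives an element of $C_\lambda$ that vanishes at $s$ but not at $s'$. Replacing instead the $(l-1)$-th entry by $\lambda_l$ gives one that vanishes at $s'$ but not at $s$. So $\tau$ takes every positive value on $C_\lambda$.

Since $\lambda'$ is not constant, some $\mu\prec\lambda'$ differs from $\mu^0$ in exactly one entry. The pairs $(p_\mu(s),p_\mu(s'))$ and $(p_0(s),p_0(s'))$ are not proportional. So $\tau$ takes infinitely many positive values on $C_{\lambda'}$.

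We can therefore choose $P\in C_\lambda$ and $P'\in C_{\lambda'}$ so that $c_-\tau(P)=c_+\tau(P')\in(0,\infty)$ and $\tau(P)$ differs from the finitely many values $\tau(p_\mu)$, $\mu\prec\lambda$. For a suitable $z>0$, both matrices in \eqref{eq:blocks} then have rank one. This defines a PPT operator $X$.

If $X$ were separable, some term $[e\ot\phi]$ of its decomposition, with $\phi$ of a single type $\mu$, would have an off-diagonal coefficient $z_0\ne0$. The two matrices \eqref{eq:blocks} of this term are positive semidefinite and dominated by those of $X$, so they are multiples of them. Both multiples equal $z_0/z$. The first polynomial of the term is a multiple of $p_\mu$, so comparing upper left entries gives $\tau(p_\mu)=\tau(P)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\lambda'$ be constant. Let $M,N$ carry the trivial action, with $\dim M=1$ if $d\ge3$. Then PPT=SEP holds on $\C^d\ot\big((V_\lambda\ot M)\oplus(V_{\lambda'}\ot N)\big)$.
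\end{lemma}

\begin{proof}
After multiplying by a power of the determinant, we have $\lambda'=0$, $\lambda=(1,0,\dots,0,-1)$ and $\mu^0=0$. Also $s=b_1$ and $s'=a_{d-1}$. An invariant PPT operator $X$ is described by a triple $(P,Z,\sigma)$. Here $P$ is the polynomial of the first block, $Z:N\to M$ is the coefficient of the off-diagonal intertwiner, and the second block is $I\ot\sigma/d$.

Let $w\in V_\lambda$ be an $H$-fixed unit vector. Each of $V_\kappa=\C^d$ and $V_\nu=\overline{\C^d}$ has exactly one $H$-fixed line. So, for $M=N=\C$, both matrices \eqref{eq:blocks} of $[e\ot(w\oplus1)]$ have rank one. Their diagonal entries are nonzero, since $p_0(s)p_0(s')\ne0$. Normalize the intertwiner so that this operator has $z=1$. For general $M$ and $N$, the operator $[e\ot((w\ot m)\oplus n)]$ then has the triple $(p_0|m\ra\la m|,\,|m\ra\la n|,\,|n\ra\la n|)$, and positivity of the $V_\kappa$- and $V_\nu$-blocks becomes
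\[
\begin{pmatrix}P(t)/p_0(t)&Z\\Z^*&\sigma\end{pmatrix}\ge0\qquad(t=s,s').
\]

Put $R=Z\sigma^{-1}Z^*$, with the inverse taken on the range of $\sigma$. By Schur complements, $P(t)/p_0(t)\ge R$ for $t=s,s'$, and $\left(\begin{smallmatrix}R&Z\\Z^*&\sigma\end{smallmatrix}\right)\ge0$. Writing this matrix as a sum of positive rank-one matrices shows that $(p_0R,Z,\sigma)$ is separable.

The remainder is $(P-p_0R,0,0)$, and it satisfies \eqref{eq:sign} at $b_1$ and $a_{d-1}$. If $d=2$, these are all the endpoints. If $d\ge3$, then $J=\{1,d-1\}$, and the other endpoints $a_1,b_{d-1}$ are roots of $p_0$, so \eqref{eq:sign} holds there too. The remainder is separable by Lemma \ref{lem:iso}(1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:unitary}}]
The only dominant weight adjacent to $(m,\dots,m)$ is $(m+1,m,\dots,m,m-1)$. Since PPT=SEP passes to subrepresentations, the two conditions are necessary by Lemmas \ref{lem:iso}(2) and \ref{lem:bad}.

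Assume both conditions. Then $\pi_B$ is a direct sum of pairs as in Lemma \ref{lem:good} and of isotypic components adjacent to no other. Every invariant operator is block diagonal for this decomposition of the second factor. A PPT block of the first kind is separable by Lemma \ref{lem:good}. One of the second kind is separable by Lemma \ref{lem:iso}(1) if $k\ge1$, and has the form $I\ot\sigma$ if $k=0$.
\end{proof}

As an application, we decide when all positive $(a,b)$-unitarily equivariant maps, in the sense of Bardet, Collins and Sapra \cite{BCS20}, are decomposable.

\begin{corollary}
All positive $(U,\overline U^{\ot a}\ot U^{\ot b})$-covariant maps are decomposable if and only if $a+b\le1$, or $a=b=1$, or $d=a+b=2$.
\end{corollary}

\begin{proof}
By the proof of Theorem \ref{thm:equiv} and by taking adjoints, the property is equivalent to PPT=SEP. The listed cases satisfy the conditions of Theorem \ref{thm:unitary}. If $d\ge3$ and $b\ge2$, the nonconstant adjacent weights $b\epsilon_1-a\epsilon_d$ and $(b-1)\epsilon_1+\epsilon_2-a\epsilon_d$ both occur. The case $a\ge2$ follows by conjugation. If $d=2$ and $a+b\ge3$, use the weights $(b,-a)$ and $(b-1,1-a)$.
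\end{proof}

\begin{thebibliography}{PJPY23}

\bibitem[AS07]{AS07} R.~Augusiak and J.~Stasi\'nska. Rotationally invariant bipartite states and bound entanglement. arXiv:quant-ph/0701222, 2007.

\bibitem[BCS20]{BCS20} I.~Bardet, B.~Collins, and G.~Sapra. Characterization of equivariant maps and application to entanglement detection. {\em Ann. Henri Poincar\'e}, 21:3385--3406, 2020.

\bibitem[Bre05]{Br05} H.-P. Breuer. State space structure and entanglement of rotationally invariant spin systems. arXiv:quant-ph/0506224, 2005.

\bibitem[Bre06]{Br06} H.-P. Breuer. Optimal entanglement criterion for mixed quantum states. {\em Phys. Rev. Lett.}, 97:080501, 2006.

\bibitem[CL77]{CL77} M.-D. Choi and T.-Y. Lam. Extremal positive semidefinite forms. {\em Math. Ann.}, 231:1--18, 1977.

\bibitem[Dyn52]{Dy52} E.~B. Dynkin. Maximal subgroups of the classical groups. {\em Trudy Moskov. Mat. Obshch.}, 1:39--166, 1952.

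\bibitem[EW01]{EW01} T.~Eggeling and R.~F. Werner. Separability properties of tripartite states with $U\ot U\ot U$ symmetry. {\em Phys. Rev. A}, 63:042111, 2001.

\bibitem[FH12]{FH12} B.~Fu and J.-M. Hwang. Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity. {\em Invent. Math.}, 189:457--513, 2012. arXiv:1011.4751.

\bibitem[FNT17]{FNT17} T.~Fritz, T.~Netzer, and A.~Thom. Spectrahedral containment and operator systems with finite-dimensional realization. {\em SIAM J. Appl. Algebra Geom.}, 1:556--574, 2017.

\bibitem[Gou81]{Go81} M.~D. Gould. On the matrix elements of the $U(n)$ generators. {\em J. Math. Phys.}, 22:15--22, 1981.

\bibitem[Hal06]{Ha06} W.~Hall. A new criterion for indecomposability of positive maps. {\em J. Phys. A}, 39:14119--14131, 2006.

\bibitem[HH99]{HH99} M.~Horodecki and P.~Horodecki. Reduction criterion of separability and limits for a class of distillation protocols. {\em Phys. Rev. A}, 59:4206--4216, 1999.

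\bibitem[HHH96]{HHH96} M.~Horodecki, P.~Horodecki, and R.~Horodecki. Separability of mixed states: necessary and sufficient conditions. {\em Phys. Lett. A}, 223:1--8, 1996.

\bibitem[Hor97]{Ho97} P.~Horodecki. Separability criterion and inseparable mixed states with positive partial transposition. {\em Phys. Lett. A}, 232:333--339, 1997.

\bibitem[Igu70]{Ig70} J.~Igusa. A classification of spinors up to dimension twelve. {\em Amer. J. Math.}, 92:997--1028, 1970.

\bibitem[Par26]{Pa26} S.-J. Park. $k$-Positivity and high-dimensional bound entanglement under symplectic group symmetries. arXiv:2602.09860, 2026.

\bibitem[Per96]{Pe96} A.~Peres. Separability criterion for density matrices. {\em Phys. Rev. Lett.}, 77:1413--1415, 1996.

\bibitem[PJPY23]{PJPY23} S.-J. Park, Y.-G. Jung, J.~Park, and S.-G. Youn. A universal framework for entanglement detection under group symmetry. arXiv:2301.03849, 2023.

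\bibitem[Pru25]{Pr25} S.~Prudhoe. Entanglement breaking structure of Cartan-covariant quantum channels. arXiv:2501.03959, 2025.

\bibitem[PY24]{PY24} S.-J. Park and S.-G. Youn. $k$-positivity and Schmidt number under orthogonal group symmetries. {\em Quantum Inf. Process.}, 23:162, 2024.

\bibitem[Sch03]{Sc03} J.~Schliemann. Entanglement in $SU(2)$-invariant quantum spin systems. {\em Phys. Rev. A}, 68:012309, 2003.

\bibitem[SN21]{SN21} S.~Singh and I.~Nechita. Diagonal unitary and orthogonal symmetries in quantum theory. {\em Quantum}, 5:519, 2021.

\bibitem[SP18]{SP18} E.~Sindici and M.~Piani. Simple class of bound entangled states based on the properties of the antisymmetric subspace. {\em Phys. Rev. A}, 97:032319, 2018.

\bibitem[VK92]{VK92} N.~Ja. Vilenkin and A.~U. Klimyk. {\em Representation of Lie Groups and Special Functions}, volume~3. Kluwer, 1992.

\bibitem[VW01]{VW01} K.~G.~H. Vollbrecht and R.~F. Werner. Entanglement measures under symmetry. {\em Phys. Rev. A}, 64:062307, 2001.

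\bibitem[Wer89]{We89} R.~F. Werner. Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model. {\em Phys. Rev. A}, 40:4277--4281, 1989.

\end{thebibliography}

\end{document}
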